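\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{context}[theorem]{Context}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bbB}{{\mathbb B}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bV}{{\bf V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\rest}{{\restriction}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\lh}{{\rm lh}}
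\newcommand{\cf}{{\rm cf}}
\newcommand{\vare}{\varepsilon}

\title[Iteration with and without diamonds]{Iteration of strategically
$\lambda$-complete forcing notions, with and without diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For uncountable $\lambda=\lambda^{<\lambda}$ we define a class of
$\lambda$-proper forcing notions which is closed under $\lambda$-support
iterations and contains those proper over semi diamonds. No diamond is
assumed: we prove that every strategically $\lambda$-complete forcing notion
which adds a subset of $\lambda$ adds a diamond on each stationary set of the
ground model. We also show that two natural enlargements of the class are not
iterable.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
This paper continues Ros{\l}anowski and Shelah \cite{RS655}, though our proofs
of the iteration theorems do not depend on it. The aim is to find a property
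which does for $\lambda$-support iterations what properness does for countable
support ones. In \cite{RS655} that role is played by properness over semi
diamonds. Eisworth \cite{Ei} found a relative of it, and in \cite{RS1001} it
was generalized (and corrected) to purely sequential properness; see
\cite{Ro26} for recent applications. All three theorems assume a diamond on
$\lambda$. They also assume $\lambda$-completeness, or at least the strong
form of strategic completeness in which the opponent moves first at limit
stages. Mildenberger and Shelah \cite{MS} recently removed the diamond from
Kanamori's theorem \cite{Ka} on iterated $\lambda$-Sacks forcing, by showing
that this forcing and some other tree forcings add one. There are also a
conditional iteration theorem of D\v{z}amonja \cite{Dz}, and theorems special
to strongly inaccessible $\lambda$, such as the one on reasonably A-bounding
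forcing notions in \cite{RS860}.

Some restriction on the iterands is unavoidable, since an iteration of length
$\omega$ of $\lambda$-complete $\lambda^+$-cc forcing notions may collapse
$\lambda^+$; see \cite[Appendix, 3.6]{Sh} and \cite{Ro18}. Our restriction,
{\em negotiability}, is that one player wins a game which mentions neither
elementary submodels nor pure extensions.

\begin{mainthm}
Let $\lambda=\lambda^{<\lambda}$ be uncountable, $D$ a normal filter on
$\lambda$, and $S$ a $D$-positive set of limit ordinals.
\begin{enumerate}
\item[(A)] Negotiability over $(D,S)$ is preserved in $\lambda$-support
iterations. If there is a $(D,S)$-diamond, it implies $\lambda$-properness.
\item[(B)] Every strategically $\lambda$-complete forcing notion which adds a
subset of $\lambda$ adds a $(D,S)$-diamond.
\item[(C)] Diamond or not, a $\lambda$-support iteration of $\lambda$-proper
negotiable forcing notions is $\lambda$-proper if each iterand either adds a
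subset of $\lambda$ or is strategically $(\lambda+1)$-complete.
\item[(D)] The last proviso can be dropped if and only if there is a
$(D,S)$-diamond. For strongly inaccessible $\lambda$, no iterable class
contains both $\lambda$-Hechler forcing (which is negotiable) and all
reasonably A-bounding forcing notions.
\end{enumerate}
\end{mainthm}

Section 1 contains the definitions and Section 2 the preservation theorem.
In Section 3 we prove (B) and turn (C) into a preservation theorem. In
Section 4 we show that the following are negotiable: the forcing notions of
\cite{RS655} and of \cite{Ei}, those with a fixed purity relation in the style
of \cite{RS1001}, the well-met $\lambda$-linked $\lambda$-complete ones, and
(for $\lambda>\omega_1$) one which fails the completeness assumptions of all
three papers. Section 5 proves (D), and we end with a discussion.

Several ideas are borrowed. Using a diamond to guess the generic filter goes
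back to Baumgartner and Kanamori. Having a player announce sets from $D$ comes
from \cite{RS655}, and the first half of our game is akin to the games of
\cite{RS860}. Letting the first iterand supply the diamond, and doing so by a
Bernstein-type diagonalization, are ideas of \cite{MS}, where (B) is proved
for particular tree forcings. For $\sigma$-closed forcing and
$\diamondsuit_{\omega_1}$, (B) appears to be folklore.

\begin{notation}
A stronger condition is the larger one.
\begin{enumerate}
\item Each forcing notion $\bbQ$ has a weakest element $\emptyset_\bbQ$, and
$\bbQ_{\geq p}=\{q:q\geq p\}$. A set $B\subseteq\bbQ$ is {\em covered by}
$A\subseteq\bbQ$ if every member of $B$ is below some member of $A$.
\item In a $\lambda$-support iteration
$\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\zeta\rangle$ with limit $\bbP_\zeta$,
domains of conditions have size $\leq\lambda$. Each $p(\xi)$ is forced outright
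to lie in $\dot\bbQ_\xi$, and is the weakest condition if $\xi\notin\Dom(p)$.
For $A\subseteq\bbP_\zeta$ we put $\Dom(A)=\bigcup_{q\in A}\Dom(q)$ and
$A\rest\xi=\{q\rest\xi:q\in A\}$, and $A(\xi)$ is the name for
$\{q(\xi):q\in A\}$.
\item A model $N\prec(\cH(\chi),\in)$, with $\chi$ large, is {\em relevant} if
$|N|=\lambda$ and ${}^{<\lambda}N\subseteq N$. A condition is {\em
$(N,\bbQ)$-generic} if $\cI\cap N$ is predense above it for every open dense
$\cI\in N$. We call $\bbQ$ {\em $\lambda$-proper} if, for all relevant $N$
containing a suitable parameter, each $p\in\bbQ\cap N$ has an
$(N,\bbQ)$-generic extension. Such a $\bbQ$ preserves $\lambda^+$.
\item Normal filters are proper and contain all clubs. By
$\triangle_iC_i$ we mean the set of limit $\delta>0$ with
$\delta\in\bigcap_{i<\delta}C_i$.
\end{enumerate}
\end{notation}

\begin{context}
Throughout, $\lambda=\lambda^{<\lambda}$ is uncountable,
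$\langle e_\alpha:\alpha<\lambda\rangle$ lists $\cH(\lambda)$, $D$ is a normal
filter on $\lambda$, and $S\in D^+$ consists of nonzero limit ordinals.
\end{context}

\begin{definition}
\begin{enumerate}
\item A {\em guessing sequence} is $\bar g=\langle g_\delta:\delta\in S\rangle$
with $g_\delta:\delta\to\cH(\lambda)$. It is a {\em $(D,S)$-diamond} (or just
a diamond) if $\{\delta\in S:f\rest\delta=g_\delta\}\in D^+$ for every
$f:\lambda\to\cH(\lambda)$.
\item $\bbQ$ is {\em $\lambda$-complete} if increasing sequences of length
$<\lambda$ have upper bounds.
\item In the {\em completeness game} of length $\mu$, at stage $i<\mu$ first
Complete picks $r_i$ above all $s_j$, $j<i$ (with $r_0=\emptyset_\bbQ$), and
then Incomplete picks $s_i\geq r_i$. We call $\bbQ$ {\em strategically
$\mu$-complete} if Complete has a strategy which always gives her a move.
\end{enumerate}
\end{definition}

Note that Complete moves first at limit stages. By restarting her strategy at
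the first nontrivial move, we may assume it is {\em regular}: it answers
$\emptyset_\bbQ$ as long as Incomplete has played only $\emptyset_\bbQ$. We
recall some standard facts.

\begin{proposition}\label{basics}
Let $\bbQ$ be strategically $\lambda$-complete.
\begin{enumerate}
\item The intersection of $<\lambda$ open dense subsets of $\bbQ$ is dense.
So $\bbQ$ does not change $\cH(\lambda)$.
\item In $\bV^\bbQ$, the sets which include some $\triangle_iC_i$ with all
$C_i\in D$ form a normal filter, again called $D$. The set $S$ stays positive
and diamonds stay diamonds. Generating the filter in two steps gives the same
result as in one.
\item For $\mu\in\{\lambda,\lambda+1\}$, strategic $\mu$-completeness is
preserved in $\lambda$-support iterations.
\item Strategically $(\lambda+1)$-complete forcing notions are
$\lambda$-proper. If $\bbQ$ is $\lambda$-proper and forces that $\dot\bbQ'$ is,
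then $\bbQ*\dot\bbQ'$ is $\lambda$-proper. If $\bbQ_{\geq p}$ is
$\lambda$-proper for densely many $p$, then so is $\bbQ$.
\end{enumerate}
\end{proposition}

For (2), let Incomplete decide $\dot f(i)$ and $\dot C_i$ at stage $i$, and
look at $r_\delta$ for a suitable $\delta\in S$. For (3), use regular
strategies on all coordinates.

\section{The definitions}
In this section we introduce the game and show that, with a diamond, it
produces generic conditions.

\begin{definition}\label{game}
Let $p\in\bbQ$ and let $\bar g$ be a guessing sequence. The game
$\Game(p,\bbQ,\bar g)$ between Generic (she) and Antigeneric (he) has two
parts, played one after the other.
\begin{enumerate}
\item[I.] For $\delta\in S$, in increasing order, Generic picks a nonempty
family $Y_\delta\subseteq[\bbQ]^{<\lambda}$ (her {\em offer}), and Antigeneric
picks $A_\delta\in Y_\delta$ (his {\em answer}).
\item[II.] For $i<\lambda$, Generic picks $r_i\in\bbQ$ above $p$ and above all
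$s_j$, $j<i$. Antigeneric picks $s_i\geq r_i$. Then Generic picks a {\em label}
$a_i\in\cH(\lambda)$ and a set $C_i\in D$.
\end{enumerate}
We call $\delta\in S$ {\em guessed} if $\delta\in\bigcap_{i<\delta}C_i$ and
$\langle a_i:i<\delta\rangle=g_\delta$. Generic wins if she always has a move
and for every guessed $\delta$:
\begin{enumerate}
\item[$(\alpha)$] $\{s_i:i<\delta\}$ is covered by some member of $Y_\delta$,
\item[$(\beta)$] $r_\delta$ is an upper bound of $A_\delta$.
\end{enumerate}
\end{definition}

Informally, $Y_\delta$ describes in advance every play with labels $g_\delta$,
and Generic promises to amalgamate the real play with whichever set fitting
that description her opponent chose.

\begin{definition}
$\bbQ$ is {\em negotiable (over $(D,S)$)} if Generic has a winning strategy in
$\Game(p,\bbQ,\bar g)$ for every $p\in\bbQ$ and every guessing sequence
$\bar g$.
\end{definition}

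\begin{observation}\label{obs}
\begin{enumerate}
\item A negotiable forcing notion is strategically $\lambda$-complete: let $p$
be the first move of Incomplete, fix a run of Part I, and follow the strategy
in Part II.
\item If $\bbQ$ is strategically $\lambda$-complete and $\bar g$ is not a
diamond, then Generic wins $\Game(p,\bbQ,\bar g)$. Indeed, take $f$ and
$C\in D$ with $f\rest\delta\neq g_\delta$ for all $\delta\in S\cap C$. If she
plays $a_i=f(i)$ and $C_i=C$, nothing is guessed.
\end{enumerate}
\end{observation}

\begin{proposition}\label{proper}
If there is a diamond, then every negotiable $\bbQ$ is $\lambda$-proper.
\end{proposition}

\begin{proof}
Let $\bar g$ be a diamond, let $N$ be relevant with $\bbQ,p,\bar g,D\in N$, and
let $\sigma\in N$ be a winning strategy in $\Game(p,\bbQ,\bar g)$. Let
$\langle\cI_\alpha:\alpha<\lambda\rangle$ list the open dense sets in $N$. We
play Part I against $\sigma$. At stage $\delta$ the position and the sequence
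$\langle\cI_\alpha:\alpha<\delta\rangle$ are in $N$, hence so is $Y_\delta$. We
answer with $A_\delta\in Y_\delta\cap N$ such that
\begin{enumerate}
\item[$(*)$] if some member of $Y_\delta$ meets all $\cI_\alpha$,
$\alpha<\delta$, then $A_\delta$ does.
\end{enumerate}
Note that $A_\delta\subseteq N$. Let $r_0\geq p$ be the first move of $\sigma$
in Part II.

Given $s\geq r_0$ and $\alpha<\lambda$, play Part II with $s_0\geq s$ and
$s_i\in\cI_i$ for all $i$. Since $\bar g$ is a diamond and $D$ is normal, some
$\delta>\alpha$ is guessed. By $(\alpha)$, some member of $Y_\delta$ meets every
$\cI_i$, $i<\delta$. By $(*)$ and $(\beta)$, the condition $r_\delta\geq s$ is
above a member of $\cI_\alpha\cap N$. So $r_0$ is $(N,\bbQ)$-generic.
\end{proof}

\section{The preservation theorem}
The proof below uses no diamond and no case division on the cofinality of the
length of the iteration.

\begin{theorem}\label{main}
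Let $\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\zeta\rangle$ be a $\lambda$-support
iteration such that each $\dot\bbQ_\xi$ is forced to be negotiable over
$(D,S)$. Then $\bbP_\zeta$ is negotiable over $(D,S)$.
\end{theorem}

\begin{proof}
By \ref{obs}(1) and \ref{basics}(3), all $\bbP_\xi$, $\xi\leq\zeta$, are
strategically $\lambda$-complete. Fix names ${\rm st}^\xi$ for regular winning
strategies of Complete in $\dot\bbQ_\xi$. Below, every object with superscript
$\xi$ is a $\bbP_\xi$-name, and what we require of it is forced by the weakest
condition.

Fix $p\in\bbP_\zeta$ and $\bar g$. For $\gamma<\lambda$ define a guessing
sequence $\bar g^{[\gamma]}$ as follows. For $j<\delta$ and $i=\max(\gamma,j)+1$,
let
\[g^{[\gamma]}_\delta(j)=g_\delta(i)(\gamma,j)\]
if $\gamma<\delta$ and $g_\delta(i)$ is a function defined at $(\gamma,j)$.
Otherwise let $g^{[\gamma]}_\delta(j)=0$. We describe a strategy for Generic in
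$\Game(p,\bbP_\zeta,\bar g)$.
\medskip

\noindent{\sc Part I.} Generic keeps three records.

(a) At the end of each stage $\gamma<\lambda$ (whether or not $\gamma\in S$) she
may {\em activate} one new coordinate $\xi_\gamma$. By bookkeeping she arranges
that the activated coordinates are exactly the members of
\[W=\Dom(p)\cup\bigcup_{\delta\in S}\Dom(A_\delta).\]
Put $w_\delta=\{\xi_\gamma:\gamma<\delta\}$.

(b) For each $\xi<\zeta$ she builds a play
$\langle p^\xi_\delta,u^\xi_\delta:\delta<\lambda\rangle$ of the completeness
game in $\dot\bbQ_\xi$, with the moves $p^\xi_\delta$ given by ${\rm st}^\xi$.
She lets $u^\xi_0=p(\xi)$. If $\delta\in S$ and $\xi\in\Dom(A_\delta)$, then
$u^\xi_\delta$ is an upper bound of $A_\delta(\xi)\cup\{p^\xi_\delta\}$,
provided there is one. In all other cases $u^\xi_\delta=p^\xi_\delta$.

By regularity, $p^\xi_\delta$ is trivial unless $\xi$ lies in $\Dom(p)$ or in
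$\Dom(A_\beta)$ for some $\beta\in S\cap\delta$. So there is a condition
$p_\delta\in\bbP_\zeta$ such that $p_\delta(\xi)=p^\xi_\delta$ for
$\xi\notin w_\delta$, and $p_\delta(\xi)$ is trivial for $\xi\in w_\delta$.

(c) On activating $\xi=\xi_\gamma$ she starts the {\em $\xi$-game}
$\Game(p^\xi_{\gamma+1},\dot\bbQ_\xi,\bar g^{[\gamma]})$, in which she follows
a name for a winning strategy. Its offers and answers are denoted
$Y^\xi_\delta$ and $A^\xi_\delta$. The answers for $\delta\leq\gamma$ are filled
in at once, arbitrarily. For $\delta>\gamma$, the answer $A^\xi_\delta$ is a
member of $Y^\xi_\delta$ which covers $A_\delta(\xi)$, if there is one, and is
arbitrary otherwise.

At stage $\delta\in S$ she knows $w_\delta$, $p_\delta$ and the names
$Y^\xi_\delta$ for $\xi\in w_\delta$. Her offer $Y_\delta$ consists of the empty
set and of all $A\in[\bbP_\zeta]^{<\lambda}$ such that $p_\delta\in A$ and, for
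every $\xi<\zeta$, it is forced in $\bbP_\xi$ that
\begin{enumerate}
\item[$(\otimes)$] if $A\rest\xi\subseteq\dot G_\xi$, then $A(\xi)$ has an upper
bound and, in case $\xi\in w_\delta$, it is covered by a member of
$Y^\xi_\delta$.
\end{enumerate}
\medskip

\noindent{\sc Part II.} For every $\xi<\zeta$ she builds a sequence
$\langle r^\xi_i,s^\xi_i:i<\lambda\rangle$. If $\xi\in W$, it is Part II of the
$\xi$-game, with labels $a^\xi_i$ and sets $C^\xi_i$. Using \ref{basics}(2) she
also fixes names $C^\xi_{i,k}$ ($k<\lambda$) for members of the ground model
filter such that $\triangle_kC^\xi_{i,k}\subseteq C^\xi_i$. If $\xi\notin W$, it
is a new play of the completeness game according to ${\rm st}^\xi$.

At stage $i$ she plays the condition $r_i$ with $r_i(\xi)=r^\xi_i$ for all
$\xi$. After Antigeneric plays $s_i$, she chooses $t_i\geq s_i$ which decides
$a^{\xi_\gamma}_j$ and $C^{\xi_\gamma}_{j,k}$ for all $\gamma,j,k<i$ (with
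$\xi_\gamma$ defined). As these are $\bbP_{\xi_\gamma}$-names,
$t_i\rest\xi_\gamma$ already decides them. Her label $a_i$ is the function
sending $(\gamma,j)$ to the decided value of $a^{\xi_\gamma}_j$. Her set $C_i$
is the intersection of the decided values of the $C^{\xi_\gamma}_{j,k}$.
Finally, for each $\xi$ she lets $s^\xi_i$ be $t_i(\xi)$ if
$t_i(\xi)\geq r^\xi_i$, and $r^\xi_i$ otherwise. Since $t_i\geq r_i$,
\begin{equation}\label{feed}
t_i\rest\xi\Vdash s^\xi_i=t_i(\xi).
\end{equation}

\begin{claim}\label{legal}
Each $r_i$ is a condition, and it is above $p$, all $p_\delta$, and all $t_j$,
$j<i$.
\end{claim}

\begin{proof}[Proof of the Claim]
By regularity, $r^\xi_i$ is trivial for
$\xi\notin W\cup\bigcup_{j<i}\Dom(t_j)$, so the support is small enough. If
$\xi=\xi_\gamma$, then $r^\xi_i\geq p^\xi_{\gamma+1}$. This is above
$u^\xi_0=p(\xi)$, and above $p^\xi_\delta$ whenever $\delta\leq\gamma$, that is,
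whenever $\xi\notin w_\delta$. Outside $W$, both $p$ and $p_\delta$ are trivial.
So $r_i\geq p,p_\delta$. For $j<i$, we get $r_i\rest\xi\geq t_j\rest\xi$ by
induction on $\xi$, from \eqref{feed} and $r^\xi_i\geq s^\xi_j$.
\end{proof}

Thus the strategy is legal. Now let $\delta\in S$ be guessed, and put
$B=\{t_i:i<\delta\}\cup\{p_\delta\}$.

\begin{claim}\label{down}
Let $\xi\in w_\delta$ and let $G_\xi\subseteq\bbP_\xi$ be generic with
$B\rest\xi\subseteq G_\xi$. Then in $\bV[G_\xi]$ the ordinal $\delta$ is guessed
in the $\xi$-game.
\end{claim}

\begin{proof}[Proof of the Claim]
Say $\xi=\xi_\gamma$, $\gamma<\delta$. For $j<\delta$ and
$i=\max(\gamma,j)+1<\delta$ we have $t_i\rest\xi\in G_\xi$, so
\[a^\xi_j=a_i(\gamma,j)=g_\delta(i)(\gamma,j)=g^{[\gamma]}_\delta(j).\]
Also, $\delta\in C_i$ for all $i<\delta$. So $\delta\in C^\xi_{j,k}$ for all
$j,k<\delta$, and hence $\delta\in C^\xi_j$ for all $j<\delta$.
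\end{proof}

\begin{claim}
$B\in Y_\delta$. As $B$ covers $\{s_i:i<\delta\}$, clause $(\alpha)$ holds.
\end{claim}

\begin{proof}[Proof of the Claim]
We check $(\otimes)$. Let $B\rest\xi\subseteq G_\xi$. By \eqref{feed},
$B(\xi)=\{s^\xi_i:i<\delta\}\cup\{p_\delta(\xi)\}$, and $r^\xi_\delta$ is an
upper bound of this set. If $\xi\in w_\delta$, then $p_\delta(\xi)$ is trivial.
By \ref{down} and clause $(\alpha)$ of the $\xi$-game, $B(\xi)$ is then covered
by a member of $Y^\xi_\delta$.
\end{proof}

\begin{claim}
$r_\delta$ is an upper bound of $A_\delta$, so clause $(\beta)$ holds.
\end{claim}

\begin{proof}[Proof of the Claim]
We may assume $A_\delta\neq\emptyset$. We show by induction on $\xi\leq\zeta$
that $r_\delta\rest\xi$ bounds $A_\delta\rest\xi$. Only the step from $\xi$ to
$\xi+1$, for $\xi\in\Dom(A_\delta)$, needs an argument. Let
$r_\delta\rest\xi\in G_\xi$. Then $G_\xi$ includes $A_\delta\rest\xi$ by the
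inductive hypothesis, and $B\rest\xi$ by \ref{legal}. In particular the
conclusion of $(\otimes)$ holds for $A_\delta$.

If $\xi\in w_\delta$, then some member of $Y^\xi_\delta$ covers $A_\delta(\xi)$,
and so $A^\xi_\delta$ does. By \ref{down} and clause $(\beta)$ of the
$\xi$-game, $r^\xi_\delta$ bounds $A^\xi_\delta$, and hence bounds
$A_\delta(\xi)$.

If $\xi\notin w_\delta$, then $\xi=\xi_\gamma$ for some $\gamma\geq\delta$. The
set $A_\delta(\xi)$ has an upper bound and contains
$p_\delta(\xi)=p^\xi_\delta$. So $u^\xi_\delta$ bounds it, and
$u^\xi_\delta\leq p^\xi_{\gamma+1}\leq r^\xi_\delta$.
\end{proof}

Therefore the strategy is a winning one.
\end{proof}

\section{Doing without diamonds}
We first show that a single function of the ground model turns new subsets of
$\lambda$ into diamonds. A Bernstein-type construction needs at least as many
branches as there are tasks. We secure this by coding each task as a branch of
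the same tree, so that no cardinal arithmetic or approachability is involved.

\begin{theorem}\label{diamond}
There is a function $F:{}^{<\lambda}2\to\cH(\lambda)$, independent of $D$ and
$S$, with the following property. If $\bbQ$ is strategically
$\lambda$-complete, $G\subseteq\bbQ$ is generic and
$x\in{}^\lambda2\cap\bV[G]\setminus\bV$, then
$\langle F(x\rest\delta):\delta\in S\rangle$ is a $(D,S)$-diamond in $\bV[G]$.
\end{theorem}

\begin{proof}
For a limit $\delta<\lambda$ let
\[M_\delta=\{e_\alpha:\alpha<\delta\},\qquad
B_\delta=\{t\in{}^\delta2:(\forall\alpha<\delta)(t\rest\alpha\in M_\delta)\}.\]
For $z\in B_\delta$ let $\pi^z=\{e_\alpha:\alpha<\delta,\ z(\alpha)=1\}$. Call
$z$ {\em useful} if $\pi^z$ is a function and
\begin{enumerate}
\item[(i)] for each $t\in B_\delta$, the values $\pi^z(t\rest(i+1))$,
$i<\delta$, are defined and are pairs;
\item[(ii)] the union $x^z_t$ of their first coordinates is in ${}^\delta2$, and
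the union $f^z_t$ of their second coordinates is a function from $\delta$ to
$\cH(\lambda)$;
\item[(iii)] the map $t\mapsto x^z_t$ is one-to-one on $B_\delta$.
\end{enumerate}
List the useful $z$ in order type at most $|B_\delta|$. By (iii) we can choose
recursively $t(z)\in B_\delta$ so that the sequences $x^z_{t(z)}$ are pairwise
distinct. Put $F(x^z_{t(z)})=f^z_{t(z)}$. For all other $y$, let $F(y)$ be the
zero sequence of length $\lh(y)$.

Suppose $p$ forces that $\dot x\in{}^\lambda2\setminus\bV$, that
$\dot f:\lambda\to\cH(\lambda)$, and that each $\dot C_i$ ($i<\lambda$) lies in
the ground model filter $D$. It suffices to find $\delta\in S$ and an extension
of $p$ forcing $\delta\in\bigcap_{i<\delta}\dot C_i$ and
$F(\dot x\rest\delta)=\dot f\rest\delta$.

Fix a winning strategy of Complete. By recursion on the length $i$ of
$t\in{}^{<\lambda}2$, let $r_t$ be her response to the moves
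$\langle s_{t\rest(j+1)}:j<i\rangle$. Then choose $\beta_t>i$ and conditions
$s_{t^\frown0},s_{t^\frown1}$ above $r_t$ and $p$ which decide
$\dot x\rest\beta_t$, $\dot f\rest(i+1)$ and $\dot C_i$, and which give different
values to $\dot x\rest\beta_t$. This is possible because $\dot x$ is forced to
be new. For $u=t^\frown\ell$, call the three values decided by $s_u$
respectively $x_u$, $f_u$, $C_u$, and put $\pi(u)=(x_u,f_u)$.

The function $\pi$ is a subset of $\cH(\lambda)$. Define $z\in{}^\lambda2$ by
letting $z(\alpha)=1$ if and only if $e_\alpha\in\pi$. By normality there is
$\delta\in S$ such that
\begin{itemize}
\item $z\rest\alpha\in M_\delta$ for all $\alpha<\delta$, and
\item for all $u\in M_\delta\cap\Dom(\pi)$ we have $(u,\pi(u))\in M_\delta$,
$\lh(x_u)<\delta$ and $\delta\in C_u$.
\end{itemize}
Then $z'=z\rest\delta$ lies in $B_\delta$, and $\pi^{z'}=\pi\cap M_\delta$.
Along any $t\in B_\delta$ the conditions $s_{t\rest(i+1)}$ increase and
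$i<\lh(x_{t\rest(i+1)})<\delta$, so (i) and (ii) hold. Looking at the place
where two members of $B_\delta$ split, we get (iii). So $z'$ is useful. For
$t=t(z')$, the condition $r_t\geq p$ forces
\[F(\dot x\rest\delta)=F(x^{z'}_t)=f^{z'}_t=\dot f\rest\delta
\quad\mbox{ and }\quad\delta\in\bigcap_{i<\delta}\dot C_i.\qedhere\]
\end{proof}

\begin{lemma}\label{tail}
Let $\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\zeta\rangle$ be a $\lambda$-support
iteration of strategically $\lambda$-complete forcing notions, and let
$\vare\leq\zeta$ and $q\in\bbP_\vare$. Suppose that $(\bbP_\vare)_{\geq q}$ is
$\lambda$-proper, that $q$ forces there is a diamond, and that $\dot\bbQ_\xi$ is
forced to be negotiable for $\xi\geq\vare$. Then $(\bbP_\zeta)_{\geq q}$ is
$\lambda$-proper and forces that there is a diamond.
\end{lemma}

\begin{proof}
Let $q\in G_\vare$. By $\lambda$-properness, each set of at most $\lambda$
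ordinals in $\bV[G_\vare]$ is included in a ground model set of size $\lambda$.
So by the usual factorization of iterations \cite[\S5]{Ba}, the quotient
$\bbP_\zeta/G_\vare$ is equivalent to the $\lambda$-support iteration, formed in
$\bV[G_\vare]$, of the iterands with indices in $[\vare,\zeta)$. By \ref{main}
and \ref{proper} it is $\lambda$-proper. Now apply \ref{basics}(2),(4).
\end{proof}

\begin{corollary}\label{first}
A $\lambda$-support iteration is $\lambda$-proper if its first iterand is
strategically $\lambda$-complete, is $\lambda$-proper and adds a subset of
$\lambda$, and all later iterands are forced to be negotiable.
\end{corollary}

\begin{proof}
Apply \ref{diamond}, and then \ref{tail} with $\vare=1$.
\end{proof}

\begin{definition}
$\bbQ$ is {\em properly negotiable} if it is negotiable and $\lambda$-proper,
and
\begin{enumerate}
\item[$(\boxplus)$] for each $p\in\bbQ$, either some $q\geq p$ forces that there
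is a diamond, or $\bbQ_{\geq p}$ is strategically $(\lambda+1)$-complete.
\end{enumerate}
\end{definition}

If there is a diamond, this is the same as being negotiable, by \ref{proper} and
\ref{basics}(2). In general, $(\boxplus)$ holds for every strategically
$\lambda$-complete $\bbQ$ which adds a subset of $\lambda$, by \ref{diamond}. So
the next theorem includes part (C) of the Main Theorem.

\begin{theorem}\label{zfc}
The limit of a $\lambda$-support iteration of properly negotiable forcing
notions is properly negotiable. In particular it preserves all cardinals
$\leq\lambda^+$.
\end{theorem}

\begin{proof}
The limit $\bbP_\zeta$ is negotiable by \ref{main}. Let $p\in\bbP_\zeta$. Let
$\xi<\zeta$ be least such that some $q\geq p\rest(\xi+1)$ in $\bbP_{\xi+1}$
forces that there is a diamond, and let $\xi=\zeta$ if there is no such ordinal.
By $(\boxplus)$, for $\vare<\xi$ the condition $p\rest\vare$ forces that
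$(\dot\bbQ_\vare)_{\geq p(\vare)}$ is strategically $(\lambda+1)$-complete. So
$(\bbP_\xi)_{\geq p\rest\xi}$ is strategically $(\lambda+1)$-complete, and hence
$\lambda$-proper.

If $\xi<\zeta$, it follows that $(\bbP_{\xi+1})_{\geq q}$ is $\lambda$-proper. By
\ref{tail}, the condition $q\cup p\rest(\xi,\zeta)\geq p$ forces that there is a
diamond, and $\bbP_\zeta$ is $\lambda$-proper above it. So in both cases
$(\boxplus)$ holds at $p$, and $\bbP_\zeta$ is $\lambda$-proper above some
extension of $p$. We finish by \ref{basics}(4).
\end{proof}

\section{Examples}
We begin with three easy families. The third is the one in Baumgartner's
generalization of Martin's Axiom \cite[\S4]{Ba}. When labels or sets $C_i$ are
not specified, they are irrelevant.

\begin{proposition}\label{easy}
$\bbQ$ is negotiable in each of the following cases.
\begin{enumerate}
\item $\bbQ$ is strategically $(\lambda+1)$-complete.
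\item $\bbQ$ is strategically $\lambda$-complete and $|\bbQ|\leq\lambda$.
\item $\bbQ$ is $\lambda$-complete, any two compatible conditions have a least
upper bound, and $\bbQ=\bigcup_{\alpha<\lambda}Q_\alpha$, where each $Q_\alpha$
consists of pairwise compatible conditions.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) During Part I, Generic runs the completeness game of length $\lambda+1$,
with $p$ as the first move of Incomplete. If $p_\delta$ is the move of Complete
at $\delta\in S$, she offers $\{\{q\}:q\geq p_\delta\}$ and uses the answer as
the next move of Incomplete. In Part II she plays a completeness strategy above
$p_\lambda$. Then $\{r_\delta\}\in Y_\delta$, and $r_0$ bounds all answers.

(2) We may assume $\bbQ\subseteq\cH(\lambda)$. The only set she offers at
$\delta$ is the intersection of $\bbQ$ with the range of $g_\delta$. In Part II
she plays a completeness strategy, with $a_i=s_i$.

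(3) She offers the empty set and the ranges of all increasing sequences
$\langle q_i:i<\delta\rangle$ with $g_\delta(i)<\lambda$ and
$q_i\in Q_{g_\delta(i)}$. She chooses labels so that $s_i\in Q_{a_i}$, which
gives $(\alpha)$. If $\delta$ is guessed and $A_\delta=\{q_i:i<\delta\}$, then
the least upper bounds of the pairs $q_i,s_i$ exist and form an increasing
sequence. She lets $r_\delta$ bound it.
\end{proof}

Case (3) includes $\lambda$-Hechler forcing.

\begin{example}
Let $\lambda>\omega_1$. Let $\bbQ$ consist of the functions $p:\alpha\to2$,
$\alpha<\lambda$, which vanish on a club of each $\beta\leq\alpha$ of
uncountable cofinality, ordered by extension. Complete wins the game of length
$\lambda$ by always appending $0$ to the union of the earlier moves. Since
$|\bbQ|=\lambda$ and $\bbQ$ adds a subset of $\lambda$, it is properly
negotiable. But if Incomplete moves first at limit stages, he appends $1$ each
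time, and the play has no bound at stage $\omega_1$. So $\bbQ$ satisfies the
assumptions of none of \cite{RS655,Ei,RS1001}.
\end{example}

For the next example, let $E_\eta$ (for $\eta\in{}^{<\lambda}\lambda$) be a
$\lambda$-complete, possibly principal, filter on $\lambda$ whose members have
at least two elements. A condition in $\bbQ(\bar E)$ is a nonempty tree
$T\subseteq{}^{<\lambda}\lambda$, closed under unions of chains of length
$<\lambda$, such that:
\begin{itemize}
\item each $\eta\in T$ either has exactly one immediate successor, or {\em
splits}, meaning $\{\alpha:\eta^\frown\alpha\in T\}\in E_\eta$;
\item each node has a splitting extension, and the union of a chain of fewer
than $\lambda$ splitting nodes splits.
\end{itemize}
The order is reverse inclusion, and the {\em root} of $T$ is its shortest
splitting node. We write $(T)_\eta$ for the set of nodes comparable with $\eta$.
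Special cases are club $\lambda$-Miller forcing and (above the condition
${}^{<\lambda}2$) $\lambda$-Sacks forcing, so \ref{zfc} recovers the iterability
of these two from \cite{MS}.

\begin{proposition}
$\bbQ(\bar E)$ is properly negotiable.
\end{proposition}

\begin{proof}
The intersection of a decreasing sequence of fewer than $\lambda$ conditions is
a condition. Indeed, each of its nodes has a successor in it, so lies on a
$\lambda$-branch, and along that branch each of the trees splits on a club.

Call a continuous decreasing sequence $\langle T_\delta:\delta<\lambda\rangle$ a
{\em fusion} if $T_{\delta+1}$ differs from $T_\delta$ only above splitting
nodes of length $\delta$, and these nodes still split in $T_{\delta+1}$. Then
$T^*=\bigcap_\delta T_\delta$ is a condition. The reason is that the successors
of a node of length $\delta$ do not change after $T_{\delta+1}$, and for
$\nu\in T^*$ the shortest splitting extension of $\nu$ in $T_{\lh(\nu)}$ splits
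in $T^*$.

In Part I, Generic builds a fusion with $T_0=p$. If $\delta\in S$ and $g_\delta$
is a splitting node of $T_\delta$, she offers all $\{U\}$ such that
$U\subseteq T_\delta$ is a condition with root $g_\delta$. She then gets
$T_{\delta+1}$ by replacing $(T_\delta)_{g_\delta}$ with the answer. Otherwise
she offers $\{\emptyset\}$ and changes nothing.

In Part II she plays $r_0=T^*$. Given $s_i$, she picks a condition
$t_i\subseteq s_i$ whose root $\eta_i$ is longer than $i$ and longer than the
root of $s_i$. She plays $a_i=\eta_i(i)$ and
$C_i=\lambda\setminus(\lh(\eta_i)+1)$. For $i>0$ she lets
$r_i=\bigcap_{j<i}t_j$. If $\delta$ is guessed, then
$g_\delta=\bigcup_{i<\delta}\eta_i$ is the root of $r_\delta$. Now
$r_\delta\subseteq T_\delta$ gives $\{r_\delta\}\in Y_\delta$, and
$r_\delta\subseteq T_{\delta+1}$ gives $(\beta)$.

For $\lambda$-properness, list the open dense sets of a relevant $N$ as
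$\langle\cI_\alpha:\alpha<\lambda\rangle$. Build a fusion of members of $N$ such
that $(T_{\delta+1})_\nu\in\bigcap_{\alpha\leq\delta}\cI_\alpha$ for every
immediate successor $\nu$ of a splitting node of $T_\delta$ of length $\delta$.
Every extension of $T^*$ contains such $\nu$ for arbitrarily large $\delta$, so
$T^*$ is generic. Finally, the generic branch is new, so $(\boxplus)$ holds.
\end{proof}

We turn to the earlier iterable classes. Let $\cS\subseteq\lambda$ contain all
successor ordinals but not $0$, let $\lambda\setminus\cS$ be unbounded, and let
$S$ be the set of limit members of $\cS$. For a function $h$ and
$\delta<\lambda$, let $\cJ_\delta$ be the intersection of those $h(\alpha)$,
$\alpha<\delta$, which are open dense subsets of $\bbQ$.

\begin{definition}\label{pure}
Let $\bbQ$ be strategically $\lambda$-complete. Let $R$ relate some increasing
sequences of limit length $<\lambda$ to some of their upper bounds. Consider the
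following data:
\begin{itemize}
\item a relevant $N$ and a surjection $h:\lambda\to N$;
\item functions $F_\delta\in{}^\delta\delta$ ($\delta\in S$) such that
$\{\delta:F_\delta\subseteq f\}\in D^+$ for all $f\in{}^\lambda\lambda$;
\item conditions $q_\delta\in\cJ_\delta\cap N$ with
$(h\circ F_\delta)\,R\,q_\delta$, for $\delta$ in the set
$Z=\{\delta\in S:(\exists q\in\cJ_\delta)((h\circ F_\delta)\,R\,q)\}$.
\end{itemize}
In the {\em $R$-game above $r$}, move $i<\lambda$ is a triple
$(u_i^-,u_i,K_i)$, chosen by Generic if $i\in\cS$ and by Antigeneric otherwise.
Here $u_i^-\in\bbQ\cap N$, $u_i\geq r$ and $K_i\in D$. Both sequences of
conditions must increase, and $u^-_i\leq u_i$ is required unless $i\in S$.
Generic wins if both players always have moves and, whenever
$\delta\in S\cap\bigcap_{i<\delta}K_i$ and
$h\circ F_\delta=\langle u^-_i:i<\delta\rangle$, we have
$(h\circ F_\delta)\,R\,u_\delta$ and (if $\delta\in Z$) $q_\delta\leq u_\delta$.

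We call $\bbQ$ {\em $R$-proper} if, for all such data with $N$ containing a
suitable parameter, each $p\in\bbQ\cap N$ has an $(N,\bbQ)$-generic extension
$r$ above which Generic has a winning strategy.
\end{definition}

A forcing notion proper over $(D,\cS)$-semi diamonds
\cite[Definitions 1.1, 1.3]{RS655} is $R$-proper when $R$ is ``has as an upper
bound''. To see this, add arbitrary $F_\delta$ at successor $\delta$ and
arbitrary $q_\delta\in\cJ_\delta\cap N$ for $\delta\in\cS\setminus Z$. The result
is a candidate in the sense of that paper, and a condition generic for a
candidate is $(N,\bbQ)$-generic by \cite[Proposition 1.6(2)]{RS655}. Allowing a
general relation $R$ of ``pure extension'' is the idea of \cite{RS1001}, on
which \ref{pure} is modelled.

\begin{proposition}\label{contain}
If $\bbQ$ is $R$-proper for some $R$, then it is negotiable. In particular,
forcing notions proper over $(D,\cS)$-semi diamonds are negotiable over
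$(D,S)$.
\end{proposition}

\begin{proof}
By \ref{obs}(2) we may assume that $\bar g$ is a diamond. Let $F_\delta=g_\delta$
if $g_\delta\in{}^\delta\delta$, and let $F_\delta$ be constantly $0$ otherwise.
During Part I, Generic builds a continuous $\in$-chain
$\langle N_\delta:\delta<\lambda\rangle$ of elementary submodels of size
$<\lambda$, and chooses $h(\delta)\in N_{\delta+1}$ at stage $\delta$. By
bookkeeping she arranges that $N=\bigcup_\delta N_\delta$ is relevant, that $h$
is onto $N$, and that $N$ contains $p$, the parameter and all answers. At stage
$\delta\in S$ she knows $h\rest\delta$. If $\delta\in Z$, she offers
\[Y_\delta=\{\{q\}:q\in\cJ_\delta\mbox{ and }(h\circ F_\delta)\,R\,q\}\]
and calls the answer $\{q_\delta\}$. Otherwise she offers $\{\emptyset\}$.
Afterwards she takes $r\geq p$ as in \ref{pure}.

Let $\langle\vare_i:i<\lambda\rangle$ enumerate the closure of
$\lambda\setminus\cS$. Each $\vare_{i+1}$ is a limit ordinal outside $\cS$. In
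Part II she runs the $R$-game on the side, following her winning strategy. At
stage $i$ she continues it through all moves $j<\vare_{i+1}$, filling in any
missing move of Antigeneric arbitrarily. She plays an upper bound $r_i$ of these
$u_j$; there is one since move $\vare_{i+1}$ can be made.

After $s_i$ is played she makes move $\vare_{i+1}$ for Antigeneric as follows.
Consider the conditions which, for each $j<\vare_{i+1}$, are above $u_j^-$ or
incompatible with it. They form an open dense set in $N$. As $r$ is generic,
some $u^-\in N$ in this set is compatible with $s_i$. Since
$u_j^-\leq u^-_{j+1}\leq u_{j+1}\leq s_i$, this $u^-$ is above all the $u_j^-$.
The move is $(u^-,u,\lambda)$, where $u\in\cJ_{i+1}$ is above $u^-$ and $s_i$.
In the main game she plays a label $a_i<\lambda$ with $h(a_i)=u_i^-$, and
\[C_i=K_i\cap\{\delta>a_i:\vare_\delta=\delta\}.\]

If $\delta$ is guessed, then $h\circ F_\delta=\langle u_i^-:i<\delta\rangle$, so
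$(h\circ F_\delta)\,R\,u_\delta$. Also $u_\delta\geq u_{\vare_{i+1}}$ for all
$i<\delta$. So $u_\delta\in\cJ_\delta$ and $u_\delta$ bounds
$\{s_i:i<\delta\}$. Hence $\delta\in Z$ and $\{u_\delta\}\in Y_\delta$, which
gives $(\alpha)$. Clause $(\beta)$ holds because
$q_\delta\leq u_\delta\leq r_\delta$.
\end{proof}

Eisworth \cite{Ei} works with a $\lambda$-complete $\bbQ$ and a relevant $N$
filtered by a chain $\langle N_\delta:\delta<\lambda\rangle$ as above. A {\em
rule} is a sequence $\langle(L_\delta,q_\delta):\delta\in S\rangle$ such that:
\begin{itemize}
\item $L_\delta\subseteq\bbQ\cap N_\delta$, and $q_\delta\in N$ bounds
$L_\delta$;
\item each open dense set in $N$ contains $q_\delta$ for all large $\delta$;
\item $\{\delta:L\cap N_\delta=L_\delta\}\in D^+$ for every
$L\subseteq\bbQ\cap N$ whose subsets of size $<\lambda$ are bounded.
\end{itemize}
If $\bbQ$ is {\em proper over $D$-diamonds}, then for almost all $N$ and every
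rule, each $p\in\bbQ\cap N$ has an extension forcing the following: for some
$\dot C\in D$, if $\delta\in S\cap\dot C$ and $\dot G\cap N_\delta=L_\delta$,
then $q_\delta\in\dot G$.

\begin{proposition}
Forcing notions proper over $D$-diamonds are negotiable over $(D,S)$.
\end{proposition}

\begin{proof}
Again assume that $\bar g$ is a diamond, and let Generic build $N$ and $h$ as in
\ref{contain}. Let
$L_\delta=h[\delta\cap\bigcup_{i<\delta}g_\delta(i)]$ if this is a bounded subset
of $\bbQ$, and $L_\delta=\emptyset$ otherwise. She offers all $\{q\}$ such that
$q\in\cJ_\delta$ bounds $L_\delta$. With the answers $\{q_\delta\}$ we obtain a
rule, since $\bar g$ guesses the function
$i\mapsto\{\alpha<i:h(\alpha)\in L\}$ and $h[\delta]=N_\delta$ on a club. She
takes $r_0\geq p$ and $\dot C$ as above, and names $\dot C_i$ for ground model
members of $D$ with $\triangle_i\dot C_i\subseteq\dot C$.

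Given $s_i$, she picks $t_i\geq s_i$ in $\cJ_{i+1}$ which decides $\dot C_i$ and
is above or incompatible with each $h(\alpha)\in\bbQ$, $\alpha<i$. She plays
$a_i=\{\alpha<i:h(\alpha)\leq t_i\}$. Her set $C_i$ is the decided value of
$\dot C_i$, intersected with $\{\delta:h[\delta]=N_\delta\}$. Each $r_i$ is to
bound the earlier $t_j$. If $\delta$ is guessed and $u$ bounds
$\{t_i:i<\delta\}$, then $\{u\}\in Y_\delta$. Moreover, $u$ forces
$\delta\in\dot C$ and $\dot G\cap N_\delta=L_\delta$, so $u$ is compatible with
$q_\delta$. She lets $r_\delta$ be above both.
\end{proof}

\section{Limitations}
We show that $(\boxplus)$ cannot be omitted from \ref{zfc}, and that the class
cannot be merged with that of \cite{RS860}. Both proofs rest on an argument of
Shelah \cite[Appendix, 3.6]{Sh}, which we use in the form made explicit by
Ros{\l}anowski \cite{Ro18}.

Given clubs $E^k\subseteq\lambda$, put
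$\nu_n(i)=\min\big(\bigcap_{k<n}E^k\setminus(i+1)\big)$, with $\nu_0(i)=i+1$. Let
$\langle h_n:n<\omega\rangle$ be functions, and let
$\rho=\langle\rho(i):i<\lambda\rangle$ be a $\subseteq$-increasing continuous
sequence of sets. We say that $\rho$ is {\em traced along
$\langle E^n:n<\omega\rangle$} if
\[h_n(\rho(i))=\big(\nu_n(i),\rho(\nu_n(i))\big)\quad\mbox{ for all $n<\omega$
and $i\in E^n$.}\]

\begin{lemma}\label{trace}
Suppose the same functions $h_n$ trace $\rho$ along
$\langle E^n:n<\omega\rangle$ and $\rho'$ along
$\langle E'^n:n<\omega\rangle$. If $\rho(i)=\rho'(i)$ for some
$i\in\bigcap_n(E^n\cap E'^n)$, then $\bigcup_i\rho(i)=\bigcup_i\rho'(i)$.
\end{lemma}

\begin{proof}
The set of such $i$ is closed. If $i$ is in it, then $\nu_n(i)=\nu'_n(i)$ for
each $n$, and $\rho$ and $\rho'$ agree at this ordinal. So $\sup_n\nu_n(i)>i$ is
in the set too. Hence the set is unbounded.
\end{proof}

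\begin{theorem}\label{needed}
There is a $(D,S)$-diamond if and only if every $\lambda$-support iteration of
$\lambda$-proper forcing notions negotiable over $(D,S)$ preserves $\lambda^+$.
\end{theorem}

\begin{proof}
One direction is \ref{main} together with \ref{proper}. For the other, assume
there is no diamond. Let $\Gamma=\{\gamma<\lambda^+:\cf(\gamma)=\lambda\}$, and
fix increasing continuous cofinal maps $\rho_\gamma:\lambda\to\gamma$ for
$\gamma\in\Gamma$. Given functions $c_\gamma:\lambda\to\gamma\times\gamma$, let
$\bbQ(\bar c)$ consist of all $h:\alpha\to\lambda^+\times\lambda^+$,
$\alpha<\lambda^+$, such that for each $\gamma\in\Gamma\cap(\alpha+1)$ we have
$h(\rho_\gamma(i))=c_\gamma(i)$ for club many $i$. It is ordered by extension,
and is clearly $\lambda$-complete.

Each condition extends to any greater length $\beta<\lambda^+$, by induction on
$\beta$. The only nontrivial case is $\beta\in\Gamma$. There we build an
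increasing sequence of conditions of lengths $\rho_\beta(i)+1$, for all large
$i$, with last values $c_\beta(i)$, and take the union. (At a limit $i$ the union
so far is a condition, since $\cf(\rho_\beta(i))<\lambda$.)

If $N$ is relevant, then $\gamma=N\cap\lambda^+\in\Gamma$, and all values of
$\rho_\gamma$ and $c_\gamma$ lie in $N$. So the same construction can be done
with conditions from $N$, along a club of indices $i$, while meeting all open
dense sets in $N$. The union is a condition lying in all these sets. Hence
$\bbQ(\bar c)$ is $\lambda$-proper and adds no $\lambda$-sequences of ordinals.

We iterate such forcing notions $\omega$ times. Suppose the first $n$ steps have
added $h_k$ ($k<n$), and we have chosen clubs $E^k_\gamma$ on which
$h_k\circ\rho_\gamma$ agrees with $c^k_\gamma$. Then we force with
$\bbQ(\bar c^n)$, where $c^n_\gamma(i)=(\nu_n(i),\rho_\gamma(\nu_n(i)))$ and
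$\nu_n$ is computed from the clubs $E^k_\gamma$. After finitely many steps there
is still no diamond, so every iterand is negotiable by \ref{obs}(2).

In the final extension each $\rho_\gamma$ is traced along
$\langle E^n_\gamma:n<\omega\rangle$. Put $i_\gamma=\min\bigcap_nE^n_\gamma$. By
\ref{trace}, the map $\gamma\mapsto(i_\gamma,\rho_\gamma(i_\gamma))$ is
one-to-one. If $\lambda^+$ were preserved, $\Gamma$ would be stationary, and
this would contradict Fodor's lemma.
\end{proof}

Recall from \cite{RS860} that a $\lambda$-complete $\bbQ$ is {\em reasonably
A-bounding} if, for each $p\in\bbQ$, Generic has a winning strategy in the
following game. At stage $\alpha<\lambda$ she picks conditions $p^\alpha_t$
($t\in I_\alpha$), where $0<|I_\alpha|<\lambda$, and Antigeneric picks
$q^\alpha_t\geq p^\alpha_t$. She wins if some $p^*\geq p$ forces
$(\forall\alpha<\lambda)(\exists t\in I_\alpha)(q^\alpha_t\in\dot G)$. For
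strongly inaccessible $\lambda$, it is shown there that $\lambda$-support
iterations of such forcing notions are $\lambda$-proper.

\begin{theorem}\label{mix}
Let $\lambda$ be strongly inaccessible. There is a full support iteration of
length $\omega$ which collapses $\lambda^+$ and whose iterands are alternately
$\lambda$-Hechler forcing and $\lambda$-complete reasonably A-bounding forcing
notions.
\end{theorem}

\begin{proof}
Fix $\cF\subseteq{}^\lambda2$ of size $\lambda^+$. Let
$b:\lambda\to\lambda\setminus\{0\}$, and let $H_f\in\prod_{i<\lambda}b(i)$ for
$f\in\cF$. Let $X_i$ be the set of functions from ${}^i2$ to $b(i)$. Call
$v\subseteq\cF$ {\em $i$-separated} if $f\mapsto f\rest i$ is one-to-one on $v$.
For such $v$ put
\[X_i[v]=\{u\in X_i:(\forall f\in v)(u(f\rest i)=H_f(i))\}\neq\emptyset.\]

A condition in $\bbB=\bbB(\bar H,b)$ is a nonempty tree
$T\subseteq\bigcup_{\alpha<\lambda}\prod_{i<\alpha}X_i$, closed under unions of
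chains of length $<\lambda$, in which some nodes $\eta$ are {\em marked} by sets
$v_\eta$. We require:
\begin{enumerate}
\item[(a)] if $\eta$ is marked and has length $i$, then $v_\eta$ is
$i$-separated and $\{u:\eta^\frown u\in T\}=X_i[v_\eta]$; every other node has
exactly one immediate successor;
\item[(b)] every node has a marked extension;
\item[(c)] the sets $v_\eta$ increase along the tree; the union $\eta$ of a chain
of fewer than $\lambda$ marked nodes $\eta_j$ is marked, and
$v_\eta=\bigcup_jv_{\eta_j}$.
\end{enumerate}
A stronger condition has a smaller tree, fewer marked nodes and larger sets
$v_\eta$. Along each $\lambda$-branch, the marked levels form a club. In
$(T)_t$ we keep the marks only on the nodes extending $t$. The forcing adds a
function $x\in\prod_iX_i$ which is a branch of every tree in the generic
filter.

\begin{claim}
$\bbB$ is $\lambda$-complete, and it forces that for each $f\in\cF$ we have
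$x(i)(f\rest i)=H_f(i)$ for club many $i$.
\end{claim}

\begin{proof}[Proof of the Claim]
Given an increasing sequence of fewer than $\lambda$ conditions, intersect the
trees, and mark the nodes marked in all of them by the unions of the marks. An
increasing union of $i$-separated sets is $i$-separated, so (a) holds. Clause
(c) is clear, and (b) follows by intersecting clubs along a branch.

Given a condition and $f\in\cF$, call a marked $\eta$ {\em good} if
$v_\eta\cup\{f\}$ is $\lh(\eta)$-separated. Mark each good $\eta$ by
$v_\eta\cup\{f\}$, shrinking its set of successors accordingly. Unmark the other
marked nodes, keeping one successor of each. Clauses (a) and (c) are clear.
Every $v_\eta\cup\{f\}$ has size $<\lambda$, so it is separated at some level. By
the continuity in (c), each branch therefore has club many good nodes, which
gives (b). The new condition forces what we need for $f$.
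\end{proof}

\begin{claim}
$\bbB$ is reasonably A-bounding.
\end{claim}

\begin{proof}[Proof of the Claim]
The {\em $\alpha$-th front} of a condition is the set of marked nodes whose
marked proper initial segments have order type $\alpha$. It meets every branch.
As $\lambda$ is inaccessible, induction on $\alpha$ shows that it has size
$<\lambda$.

Generic builds increasing conditions $T_\alpha$, starting with $T_0=p$ and
taking the above bound at limit stages. She lets $I_\alpha$ be the set of
immediate successors of the nodes in the $\alpha$-th front of $T_\alpha$, and
plays $p^\alpha_t=(T_\alpha)_t$. She gets $T_{\alpha+1}$ by replacing each
$(T_\alpha)_t$ with $q^\alpha_t$, keeping the fronts $\leq\alpha$ and their
marks. Thus the $\alpha$-th front, its marks and $I_\alpha$ never change after
stage $\alpha$. So $p^*=\bigcap_\alpha T_\alpha$, marked on these fronts, is a
condition above all $T_\alpha$. For each $\alpha$, the conditions
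$(p^*)_t\geq q^\alpha_t$, $t\in I_\alpha$, are predense above $p^*$.
\end{proof}

Now we define the iteration. Suppose that after $2n$ steps we have clubs
$E^k_f$ for $k<n$ and $f\in\cF$. Compute $\nu_n$ from them, and let $c^n_f(i)$ be
an index of $(\nu_n(i),f\rest\nu_n(i))$ in the list
$\langle e_\alpha:\alpha<\lambda\rangle$. Hechler forcing adds a positive
function $b_n$ which eventually dominates every $c^n_f$. Let
$H^n_f(i)=c^n_f(i)$ if $c^n_f(i)<b_n(i)$, and $H^n_f(i)=0$ otherwise. Force with
$\bbB(\bar H^n,b_n)$, adding $x_n$, and choose clubs $E^n_f$ on which
$x_n(i)(f\rest i)=c^n_f(i)$.

In the final extension put $h_n(y)=e_{x_n(\lh(y))(y)}$ for
$y\in{}^{<\lambda}2$. These functions trace $\langle f\rest i:i<\lambda\rangle$
along $\langle E^n_f:n<\omega\rangle$, for every $f\in\cF$. By \ref{trace}, the
map $f\mapsto f\rest\min\bigcap_nE^n_f$ is one-to-one. Hence
$|\cF|\leq\lambda$.
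\end{proof}

\section{Discussion}

\subsection{Why the proof is short}
In \cite{RS655} genericity is proved by induction along the iteration. That is
what calls for revised supports and for a separate treatment of limits of small
cofinality. In \ref{main} the two tasks are separated. Labels are objects of the
ground model, so any condition can be extended to decide them, and no generic
condition is needed for this. Genericity is extracted only once, at the end, in
\ref{proper}.

\subsection{The role of the diamond}
If there is no $(D,S)$-diamond, negotiability is just strategic
$\lambda$-completeness, by \ref{obs}. The content of \ref{zfc} in that case is
that a diamond appears as soon as an iterand adds a subset of $\lambda$, and from
then on negotiability is a real restriction. By \ref{needed}, something like
$(\boxplus)$ has to be assumed of the iterands which come earlier.

\subsection{What is not covered}
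In \ref{pure} the relation $R$ is fixed before $N$ is chosen. We make no claim
about purity relations which vary with $N$. Nor do we treat properness relative
to a stationary co-stationary subset of $\lambda^+$, as in \cite{Sh587}. By
\ref{mix}, the reasonably A-bounding forcing notions cannot all be added to our
class. We do not know whether, for a given $(D,S)$ with a diamond, the negotiable
forcing notions are maximal (up to forcing equivalence) among the iterable
classes of strategically $\lambda$-complete, $\lambda$-proper forcing notions.

\end{document}
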